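\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\Rw}{R^{\mathrm w}}

\begin{document}
\title{Off-diagonal weak Ramsey numbers of Boolean lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weak copy of the Boolean lattice $Q_n$ is the image of an injective, inclusion-preserving map defined on all subsets of an $n$-set. The weak Ramsey number $\Rw(Q_m,Q_n)$ is the least $N$ for which $Q_N$ cannot be colored red and blue without a blue weak copy of $Q_m$ or a red weak copy of $Q_n$. For $2\log n\le m\le\sqrt n$ it was known to lie between roughly $m+n$ and $mn$. In this paper we prove that, for $(\log n)^{1+\varepsilon}\le m\le n^{1/2-\varepsilon}$,
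$$\Rw(Q_m,Q_n)=n+\Theta\Big(\frac{n\log m}{\log n}\Big),$$
and that the implied constant is $1+o(1)$ when $\log\log n\ll\log m\ll\log n$. We also show that $\Rw(Q_m,Q_n)=O(n\log m+m^2)$ for all $m,n\ge2$.

\medskip
\noindent{\small{\bf Keywords:} Ramsey number, Poset, Boolean lattice, Write-once memory.}\\
{\small AMS subject classification: 05D10, 06A07, 05D05.}
\end{abstract}

\section{Introduction}

The {\it Boolean lattice} $Q_n$ consists of the subsets of $[n]=\{1,\ldots,n\}$, ordered by inclusion. A {\it weak embedding} of a poset $P$ into $Q_N$ is an injective map $f$ such that $x\le x'$ implies $f(x)\subseteq f(x')$. Its image is a {\it weak copy} of $P$, and the copy is {\it induced} if the converse implication also holds. The {\it weak Ramsey number} $\Rw(P,Q)$ is the least $N$ such that each red-blue coloring of the elements of $Q_N$ yields a blue weak copy of $P$ or a red weak copy of $Q$. Asking for induced copies gives the number $R(P,Q)\ge\Rw(P,Q)$. All logarithms are to base $2$.

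The weak numbers were studied by Cox and Stolee \cite{CS} and the induced ones by Axenovich and Walzer \cite{AWa}, who proved that $R(Q_m,Q_n)\le mn+m+n$. The case of two Boolean lattices is the central one in both settings. After improvements by Lu and Thompson \cite{LT} and by others, the known bounds on the weak number are as follows.

\begin{theorem}\label{known}
Let $n\ge m\ge2$.
\begin{itemize}
\item[\rm(i)] {\rm(\cite{CS,GMT})} $\Rw(Q_m,Q_n)\le n+2^m-1$.
\item[\rm(ii)] {\rm(\cite{GMT})} $\Rw(Q_m,Q_n)\ge m+n+1$ if $n\ge68$.
\item[\rm(iii)] {\rm(\cite{AWd})} $\Rw(Q_m,Q_n)\le R(Q_m,Q_n)\le mn-(1-o(1))n\log m$ as $m\to\infty$.
\item[\rm(iv)] {\rm(\cite{AWd})} $\Rw(Q_n,Q_n)\le0.96n^2$ for large $n$.
\end{itemize}
\end{theorem}

Part (i) shows that the weak number is linear in $n$ as long as $m\le\log n$. Once $m\ge2\log n$, it is weaker than part (iii), and the bounds are a factor of order $m$ apart. Axenovich and Winter expected the truth to be near the lower end, even for induced copies.

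\begin{conjecture}[\cite{AWd}]\label{conj}
For each $\varepsilon>0$ there is $m_0$ such that $R(Q_m,Q_n)\le nm^{\varepsilon}$ whenever $n\ge m\ge m_0$.
\end{conjecture}

This fails on the diagonal, since Gajdzica, Hodor and Micek \cite{GHM} recently proved that $R(Q_n,Q_n)=\Omega((n/\log n)^{3/2})$. Their bound is below $n$ when it is applied to a lattice of dimension $m\le\sqrt n$, so the following question remained.

\begin{question}\label{question}
How large is $\Rw(Q_m,Q_n)$ when $m$ is much larger than $\log n$ and much smaller than $n$? In particular, can it be linear in $n$ when $m$ is a power of $n$?
\end{question}

We answer Question \ref{question} for $m$ up to $n^{1/2-\varepsilon}$, and we find the second order term as well.

\begin{theorem}\label{main}
There is an absolute constant $\kappa>0$ with the following property. Let $0<\varepsilon<1/2$ and let $m=m(n)$ satisfy $(\log n)^{1+\varepsilon}\le m\le n^{1/2-\varepsilon}$.
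\begin{itemize}
\item[\rm(i)] For all sufficiently large $n$,
$$n+\kappa\varepsilon\,\frac{n\log m}{\log n}\le\Rw(Q_m,Q_n)\le n+\frac1\varepsilon\,\frac{n\log m}{\log n}.$$
\item[\rm(ii)] If $\log m/\log\log n\to\infty$ and $\log m/\log n\to0$, then
$$\Rw(Q_m,Q_n)=n+(1+o(1))\frac{n\log m}{\log n}.$$
\end{itemize}
\end{theorem}

The upper bounds come from the next theorem. Its first part shows that the inequality of Conjecture \ref{conj} is true for weak copies whenever $m_0\le m\le\sqrt n$. It also improves Theorem \ref{known}(iii), for weak copies, by an unbounded factor whenever $m\to\infty$ and $m=o(n)$.

\begin{theorem}\label{upper}
\begin{itemize}
\item[\rm(i)] For all $m,n\ge1$,
$$\Rw(Q_m,Q_n)\le n+2n\log(2m+2)+24m^2.$$
\item[\rm(ii)] If $\varepsilon>0$ is fixed, $m\to\infty$ and $m\le n^{1/2-\varepsilon}$, then
$$\Rw(Q_m,Q_n)\le n+(1+o(1))\frac{n\log m}{\log(n/m^2)}.$$
\end{itemize}
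\end{theorem}

The proof of Theorem \ref{upper} starts from the chain lemma of Gr\'osz, Methuku and Tompkins \cite{GMT}. It counts orderings of the ground set, as was done there and by Winter \cite{W} for induced copies of a fixed complete multipartite poset. Our count treats all levels of the blue poset at once. As a result the number of levels enters only through its logarithm, and the levels may be exponentially large.

The lower bound takes two ideas from the construction of Axenovich and Winter \cite{AWv} for a fixed poset. One part of the ground set records the order in which the other elements are added, and the structures built for different choices of that part are kept incomparable. We gain the factor $\log m$ by rewriting the record many times, using the write-once memory codes of Rivest and Shamir \cite{RS}.

We write $[A,A']=\{A'':A\subseteq A''\subseteq A'\}$, and $2^Z$ for the family of subsets of $Z$. The {\it height} of a poset is the largest number of elements in a chain. Asymptotic notation refers to $n\to\infty$.

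Section 2 describes the plan of the proof. Section 3 collects the lemmas that we need, and their proofs are postponed to Appendix A. Theorems \ref{main} and \ref{upper} are proved in Section 4, and Section 5 lists some problems that remain open.

\section{Outline of the proof of Theorem \ref{main}}

In both directions the ground set has $n+y$ elements. Roughly speaking, $n$ of them form a set $X$ that carries the red lattice, and the others form a set $Y$.

\medskip
\noindent{\bf Part 1: The upper bound}

\medskip
If there is no red $Q_n$, then every ordering of $Y$ can be followed by a blue chain whose trace on $X$ increases (Lemma \ref{chain}). Cut $Y$ into $T$ blocks, where $T$ is somewhat larger than $m$, and consider only the orderings that respect the blocks. The traces on $X$ at the ends of the blocks take about $2^{n\log T}$ values, so many orderings give the same traces.

If these orderings have fewer than $2^m$ initial segments inside some block, then they arrange that block in few ways (Lemma \ref{few}). This cannot happen in too many blocks when $y\log(y/m^2)$ is slightly larger than $n\log m$. So $m+1$ blocks supply $2^m$ blue sets each, and every set from one block lies below every set from a later block. These sets contain a weak $Q_m$.

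\medskip
\noindent{\bf Part 2: The lower bound}

\medskip
A weak copy of $Q_n$ in $Q_{n+y}$ contains a large induced lattice of the form $S\mapsto B\cup S\cup g(S)$, where $S$ runs over the subsets of a set $X$ and $|g(X)|\le y$ (Lemma \ref{straight}). Suppose that this lattice is red. Whenever we find a blue set $B\cup S\cup E$ with $E\subseteq g(S)$, we learn a new element of $g(S)$. We then enlarge $S$ so that it records the name of this element, and we reach another blue set. After $y+1$ steps we have a contradiction.

The records prevent a blue $Q_m$. They are made in $T\approx m/\log n$ rounds, and each round overwrites the previous one. Within a round they leave fewer than $n$ blue sets in any interval (Claim \ref{thin}), so a round can hold only about $\log n$ consecutive levels of $Q_m$. A memory that is written $T$ times stores about $\log T$ bits for each element added to it (Lemma \ref{wom}). Thus $X$ has room for about $n\log T/\log n$ names, and this is the value of $y$.

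\section{Preliminaries}

All statements of this section are proved in Appendix A. The first lemma is due to Gr\'osz, Methuku and Tompkins \cite{GMT}, and we include its short proof for completeness.

\begin{lemma}\label{chain}
Let $X$ and $Y$ be disjoint sets with $|X|=n$, and let $2^{X\cup Y}$ be colored red and blue with no red weak copy of $Q_n$. For every ordering $v_1,\ldots,v_y$ of $Y$ there are sets $X_0\subseteq X_1\subseteq\cdots\subseteq X_y\subseteq X$ such that $X_t\cup\{v_1,\ldots,v_t\}$ is blue for $0\le t\le y$.
\end{lemma}

\begin{lemma}\label{few}
Let $s$ be a positive integer and let $\mathcal G$ be a family of at most $2^s$ subsets of an $\ell$-set $V$. At most $(2s)^\ell$ orderings of $V$ have all their non-empty initial segments in $\mathcal G$.
\end{lemma}

Axenovich and Walzer \cite{AWa} showed that every induced copy of $Q_n$ has $n$ coordinates on which it is the identity. The following lemma is a counterpart for weak copies.

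\begin{lemma}\label{straight}
Let $0\le y<n$ and $N=n+y$, and let $f$ be a weak embedding of $Q_n$ into $Q_N$. There are disjoint sets $X,B\subseteq[N]$ with $|X|=n-y$ and an inclusion-preserving map $g:2^X\to2^{[N]\setminus(X\cup B)}$ such that $|g(X)|\le y$ and $B\cup S\cup g(S)$ lies in the image of $f$ for every $S\subseteq X$.
\end{lemma}

The next lemma provides a write-once memory code in the sense of \cite{RS}, with the extra feature that every write adds the same number of elements.

\begin{lemma}\label{wom}
Let $T,u,c$ be positive integers, let $Z$ be a set of size $(T+u)c$, and let $\Omega$ be a non-empty set. Suppose that $u^c\ge|\Omega|(|Z|+\log|\Omega|)$. Then there is a map $\psi:2^Z\to\Omega$ with the following property. For every $U\subseteq Z$ with $|U|\le(T-1)c$ and every $\omega\in\Omega$, there is a set $U'$ with $U\subseteq U'\subseteq Z$, $|U'|=|U|+c$ and $\psi(U')=\omega$.
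\end{lemma}

We also need two standard greedy codes.

\begin{lemma}\label{codes}
Let $y,L,T,r,N$ be positive integers.
\begin{itemize}
\item[\rm(i)] If $L\le y\le TL$ and $|Y|\le2y$, then there is a map $\chi:2^Y\to[(3T)^{2L}]$ such that $\chi(D)\ne\chi(D')$ whenever $0<|D\triangle D'|\le2L$.
\item[\rm(ii)] If $4y\le N$, $r\le N$ and $2^r\ge(r+1)(eN/y)^{10y}$, then there is a family of at least $(eN/y)^{2y}$ subsets of $[r]$ such that $|C\setminus C'|>4y$ for any two distinct members $C,C'$.
\end{itemize}
\end{lemma}

\begin{remark}\label{parameters}
The lower bound uses the following parameters. Fix $0<\delta\le1/10$, and fix $0<\gamma\le\delta$ so small that $10\gamma\log(2e/\gamma)\le\delta/2$. Let $m=m(n)$ satisfy $m\le\sqrt n$ and $m/\log n\to\infty$. Put
$$k=\lceil\log n\rceil,\qquad T=\lfloor m/k\rfloor,\qquad u=\lceil\delta T\rceil,\qquad c=\Big\lceil\frac{\log(nT\log^2n)}{\log u}\Big\rceil,$$
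$$\mu=\min\Big\{\gamma,\frac{1-4\delta}{c+3}\Big\},\qquad L=\lfloor\mu n/T\rfloor,\qquad y=TL-1,\qquad N=n+y,$$
and also $q=(3T)^{2L}$ and $r=\lfloor\delta n\rfloor$.
\end{remark}

\begin{lemma}\label{numbers}
For the parameters of Remark {\rm\ref{parameters}} we have
$$c+3\le(1+o(1))\frac{\log n}{\log T}+5\qquad\mbox{and}\qquad y=(1-o(1))\mu n.$$
Moreover, the following hold for all large $n$.
\begin{itemize}
\item[\rm(i)] $2\le L<2^k$ and $L\le y\le\gamma n$.
\item[\rm(ii)] $(T+u)(c+3)L\le(1-2\delta)n$.
\item[\rm(iii)] $u^c\ge N\big((T+u)c+\log N\big)$ and $u^{3L}\ge q\big(3L(T+u)+\log q\big)$.
\item[\rm(iv)] $2^r\ge(r+1)(eN/y)^{10y}$.
\end{itemize}
\end{lemma}

\section{Proof of Theorems \ref{main} and \ref{upper}}

\noindent{\bf Part 1: The upper bound}

\medskip
We begin with a statement about arbitrary posets.

\begin{claim}\label{general}
Let $s$ be a positive integer and let $P$ be a poset of height $h$ with $|P|\le2^s$. If $T\ge h$ and $\ell\ge1$ are integers with
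\begin{equation}\label{count}
(T-h+1)\,\ell\,\log\frac{\ell}{2es}>n\log(T+2),
\end{equation}
then $\Rw(P,Q_n)\le n+T\ell$.
\end{claim}

\noindent{\bf Proof of Claim \ref{general}.} Partition the ground set into an $n$-set $X$ and $\ell$-sets $V_1,\ldots,V_T$, and put $Y=V_1\cup\cdots\cup V_T$. Consider a coloring with no red weak $Q_n$.

There are $(\ell!)^T$ orderings of $Y$ that list $V_1,\ldots,V_T$ one after another. For each of them fix a chain $X_0\subseteq\cdots\subseteq X_{T\ell}$ as in Lemma \ref{chain}. The sequence $X_0,X_\ell,X_{2\ell},\ldots,X_{T\ell}$ is determined by saying, for each $x\in X$, which term is the first to contain $x$, if any. So it takes at most $(T+2)^n$ values. Hence there are sets $J_0\subseteq\cdots\subseteq J_T$ and a family $\mathcal K$ of these orderings such that
$$|\mathcal K|\ge\frac{(\ell!)^T}{(T+2)^n}$$
and every ordering in $\mathcal K$ has $X_{i\ell}=J_i$ for $0\le i\le T$.

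For $1\le i\le T$, let $\mathcal G_i$ be the family of non-empty initial segments of the orderings that the members of $\mathcal K$ induce on $V_i$. Each $G\in\mathcal G_i$ comes with a blue set $A_G$ satisfying
$$A_G\cap Y=V_1\cup\cdots\cup V_{i-1}\cup G,\qquad J_{i-1}\subseteq A_G\cap X\subseteq J_i.$$
These blue sets are distinct. Moreover, $A_G\subsetneq A_{G'}$ whenever $G\in\mathcal G_i$, $G'\in\mathcal G_{i'}$ and $i<i'$.

Suppose that $|\mathcal G_i|<|P|$ for at least $T-h+1$ indices $i$. Lemma \ref{few} gives
$$|\mathcal K|\le(\ell!)^{h-1}(2s)^{\ell(T-h+1)}.$$
Since $\ell!\ge(\ell/e)^\ell$, the two bounds on $|\mathcal K|$ imply
$$\Big(\frac{\ell}{2es}\Big)^{\ell(T-h+1)}\le(T+2)^n,$$
which contradicts (\ref{count}).

Therefore there are indices $i_1<\cdots<i_h$ with $|\mathcal G_{i_a}|\ge|P|$ for every $a$. Let $P_a$ be the set of $x\in P$ for which the longest chain with top element $x$ has $a$ elements. Map $P_a$ injectively into $\{A_G:G\in\mathcal G_{i_a}\}$. If $x<x'$, $x\in P_a$ and $x'\in P_{a'}$, then $a<a'$. So this map is a weak embedding of $P$ with blue image. $\square$

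\medskip
Apply Claim \ref{general} to $P=Q_m$, with $s=m$ and $h=m+1$. First take
$$T=2m,\qquad\ell=11m+\Big\lceil\frac{n\log(2m+2)}m\Big\rceil.$$
Then $\ell/(2em)>2$ and $m\ell>n\log(2m+2)$, so (\ref{count}) holds. Also $T\ell\le24m^2+2n\log(2m+2)$. This proves Theorem \ref{upper}(i).

Now let $m\to\infty$ and $m\le n^{1/2-\varepsilon}$. Fix $\eta>0$ and put
$$\lambda=\frac{n\log m}{\log(n/m^2)},\qquad p=\lceil\log m\rceil,\qquad T=(p+1)m,\qquad\ell=\Big\lceil\frac{(1+\eta)\lambda}{pm}\Big\rceil.$$
We have $\ell/m\ge n/(2m^2\log n)$ and $n/m^2\ge n^{2\varepsilon}$. It follows that
$$\log\frac{\ell}{2em}\ge(1-o(1))\log\frac n{m^2}.$$
As $T-h+1=pm$, the left side of (\ref{count}) is at least $(1+\eta-o(1))n\log m$. The right side is $(1+o(1))n\log m$, so (\ref{count}) holds for large $n$. Finally,
$$T\ell\le(1+1/p)(1+\eta)\lambda+(p+1)m=(1+\eta+o(1))\lambda.$$
Since $\eta$ is arbitrary, Theorem \ref{upper}(ii) follows.

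This also gives the upper bounds in Theorem \ref{main}. Indeed, $\log(n/m^2)\ge2\varepsilon\log n$ in part (i), and $\log(n/m^2)=(1-o(1))\log n$ in part (ii).

\bigskip
\noindent{\bf Part 2: The lower bound}

\medskip
Use the parameters of Remark \ref{parameters}, with $n$ large. We color $Q_N$ with no blue weak $Q_m$ and no red weak $Q_n$.

A {\it frame} is a pair $\varphi=(X,B)$ of disjoint subsets of $[N]$ with $|X|=n-y$. We write $Y=[N]\setminus(X\cup B)$. Note that $|[N]\setminus X|=2y$, so $|Y|\le2y$. The number of frames is
$$\binom N{2y}2^{2y}\le(eN/y)^{2y}.$$
By Lemmas \ref{codes}(ii) and \ref{numbers}(iv), we can assign a set $C_\varphi\subseteq[r]$ to each frame so that
\begin{equation}\label{keys}
|C_\varphi\setminus C_{\varphi'}|>4y\qquad\mbox{whenever }\varphi\ne\varphi'.
\end{equation}

Put $c_0=3L$ and $c_t=c$ for $1\le t\le L-1$. For each frame $\varphi$ fix the following objects, whose dependence on $\varphi$ we suppress.
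\begin{itemize}
\item Pairwise disjoint sets $Z_0,\ldots,Z_{L-1}\subseteq X\setminus[r]$ with $|Z_t|=(T+u)c_t$. They exist by Lemma \ref{numbers}(ii), since $|X\setminus[r]|\ge(1-2\delta)n$.
\item Maps $\psi_0:2^{Z_0}\to[q]$ and $\psi_t:2^{Z_t}\to[N]$, $1\le t\le L-1$, as in Lemma \ref{wom}, where each write to $Z_t$ adds $c_t$ elements. They exist by Lemma \ref{numbers}(iii).
\item A map $\chi:2^Y\to[q]$ as in Lemma \ref{codes}(i).
\end{itemize}

Let $1\le i\le T$ and $0\le j\le L-1$. We say that $A\subseteq[N]$ has {\it type} $(\varphi,i,j)$ if it satisfies the following conditions.
\begin{itemize}
\item[$B_1$:] $B\subseteq A$ and $(A\cap X)\setminus(Z_0\cup\cdots\cup Z_{L-1})=C_\varphi\cap X$.
\item[$B_2$:] $|A\cap Z_t|=ic_t$ for $t\le j$, and $|A\cap Z_t|=(i-1)c_t$ for $t>j$.
\item[$B_3$:] $|A\cap Y|=(i-1)L+j$, and the elements $v_t(A)=\psi_t(A\cap Z_t)$, $1\le t\le j$, are distinct and belong to $A\cap Y$.
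\item[$B_4$:] The set $D(A)=(A\cap Y)\setminus\{v_1(A),\ldots,v_j(A)\}$ satisfies $\chi(D(A))=\psi_0(A\cap Z_0)$.
\end{itemize}
Color a set blue if it has some type, and red otherwise.

\begin{claim}\label{frame}
If $A\subseteq A'$ have types $(\varphi,i,j)$ and $(\varphi',i',j')$, then $\varphi=\varphi'$.
\end{claim}

\noindent{\bf Proof of Claim \ref{frame}.} Write $\varphi=(X,B)$ and $\varphi'=(X',B')$. By $B_1$, the set $A$ agrees with $C_\varphi$ on $X\cap[r]$, and $A'$ agrees with $C_{\varphi'}$ on $X'\cap[r]$.

Let $v\in C_\varphi\setminus C_{\varphi'}$. If $v\notin A$, then $v\notin X$. If $v\in A$, then $v\in A'$, and so $v\notin X'$. Hence
$$|C_\varphi\setminus C_{\varphi'}|\le|[N]\setminus X|+|[N]\setminus X'|=4y,$$
and (\ref{keys}) gives $\varphi=\varphi'$. $\square$

\medskip
Taking $A=A'$ shows that a blue set has only one frame. The numbers $i$ and $j$ are then determined by $|A\cap Y|$. We call $i$ the {\it round} of $A$. By $B_3$, the round does not decrease along a chain of blue sets.

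\begin{claim}\label{thin}
If $A\subseteq A'$ are blue sets of the same round, then $[A,A']$ contains at most $L$ blue sets.
\end{claim}

\noindent{\bf Proof of Claim \ref{thin}.} Let $A$ and $A'$ have types $(\varphi,i,j)$ and $(\varphi,i,j')$. By Claim \ref{frame} and $B_3$, every blue set $A''\in[A,A']$ has type $(\varphi,i,j'')$ for some $j\le j''\le j'$. It is enough to show that $A$, $A'$ and $j''$ determine $A''$.

By $B_2$, the nested sets $A''\cap Z_t$ and $A'\cap Z_t$ have the same size for $t\le j''$. Likewise, $A\cap Z_t$ and $A''\cap Z_t$ have the same size for $t>j''$. Hence
\begin{equation}\label{parts}
A''\cap Z_t=\left\{\begin{array}{ll}A'\cap Z_t&\mbox{if }t\le j'',\\ A\cap Z_t&\mbox{if }t>j''.\end{array}\right.
\end{equation}
Together with $B_1$, this determines $A''$ outside $Y$.

It also follows from (\ref{parts}) that $v_t(A'')=v_t(A')$ for $1\le t\le j''$. The case $t=0$ of (\ref{parts}) and $B_4$ give $\chi(D(A''))=\chi(D(A'))$. Both $D(A'')$ and $D(A')$ have $(i-1)L$ elements, and
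$$D(A'')\subseteq A'\cap Y=D(A')\cup\{v_1(A'),\ldots,v_{j'}(A')\}.$$
Therefore $|D(A'')\triangle D(A')|\le2j'<2L$, and the choice of $\chi$ forces $D(A'')=D(A')$. We conclude that
$$A''\cap Y=D(A')\cup\{v_1(A'),\ldots,v_{j''}(A')\},$$
so $A''$ is determined. $\square$

\begin{claim}\label{noblue}
There is no blue weak copy of $Q_m$.
\end{claim}

\noindent{\bf Proof of Claim \ref{noblue}.} Suppose that $f$ is a weak embedding of $Q_m$ with blue image. The rounds of $f([0]),f([1]),\ldots,f([m])$, where $[0]=\emptyset$, form a non-decreasing sequence in $[T]$. Since $m+1>Tk$, some $k+1$ consecutive terms are equal.

Thus $f([a])$ and $f([a+k])$ have the same round for some $a$. The interval between these two sets contains the images of all $2^k$ sets between $[a]$ and $[a+k]$. As $2^k>L$, this contradicts Claim \ref{thin}. $\square$

\begin{claim}\label{nored}
There is no red weak copy of $Q_n$.
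\end{claim}

\noindent{\bf Proof of Claim \ref{nored}.} Suppose that there is one. Lemma \ref{straight} gives a frame $\varphi=(X,B)$ and an inclusion-preserving map $g:2^X\to2^Y$ such that $|g(X)|\le y$ and $B\cup S\cup g(S)$ is red for every $S\subseteq X$.

We go through the pairs $(i,j)$ in lexicographic order. For each pair we find $S\subseteq X$ and $E\subseteq g(S)$ such that $B\cup S\cup E$ has type $(\varphi,i,j)$.

For $(1,0)$, choose $U\subseteq Z_0$ with $|U|=c_0$ and $\psi_0(U)=\chi(\emptyset)$. Then $S=(C_\varphi\cap X)\cup U$ and $E=\emptyset$ are as required.

Suppose that $S$ and $E$ have been found for $(i,j)$. The set $B\cup S\cup E$ is blue and $B\cup S\cup g(S)$ is red, so there is an element $v\in g(S)\setminus E$. Put $E'=E\cup\{v\}$. Note that $E'\subseteq g(S')$ for every $S'$ with $S\subseteq S'\subseteq X$. There are three cases.

\medskip
\noindent{\it Case 1: $j<L-1$.} Here $|S\cap Z_{j+1}|=(i-1)c\le(T-1)c$. So we can add $c$ elements of $Z_{j+1}$ to $S$ and obtain a set $S'$ with $\psi_{j+1}(S'\cap Z_{j+1})=v$. The earlier records $v_1,\ldots,v_j$ and the set $D$ in $B_4$ do not change. Hence $B\cup S'\cup E'$ has type $(\varphi,i,j+1)$.

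\medskip
\noindent{\it Case 2: $j=L-1$ and $i<T$.} Here $|S\cap Z_t|=ic_t\le(T-1)c_t$ for every $t$, and $|E'|=iL$. Add $c_0$ elements of $Z_0$ to $S$ to obtain a set $S'$ with $\psi_0(S'\cap Z_0)=\chi(E')$. Then $B\cup S'\cup E'$ has type $(\varphi,i+1,0)$.

\medskip
\noindent{\it Case 3: $j=L-1$ and $i=T$.} Here $|g(X)|\ge|E'|=TL=y+1$, a contradiction.

\medskip
The first two cases lead to the next pair, so Case 3 is eventually reached. $\square$

\medskip
By Claims \ref{noblue} and \ref{nored} and Lemma \ref{numbers},
\begin{equation}\label{lower}
\Rw(Q_m,Q_n)>n+y=n+(1-o(1))\mu n.
\end{equation}

To prove Theorem \ref{main}(i), take $\delta=1/10$, so that $\gamma$ is an absolute constant. Since $\log n/\log T\ge2$, Lemma \ref{numbers} gives $c+3\le4\log n/\log T$ for large $n$. As $\gamma\le1/10$, it follows that
\begin{equation}\label{mu}
\mu\ge\gamma\,\frac{\log T}{\log n}.
\end{equation}
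The assumption $m\ge(\log n)^{1+\varepsilon}$ yields, for large $n$,
$$\log T\ge\log m-\log\log n-2\ge\frac{\varepsilon}{1+\varepsilon}\log m-2\ge\frac\varepsilon2\log m.$$
So (\ref{lower}) gives the required bound with $\kappa=\gamma/3$.

In part (ii) we have $\log T=(1-o(1))\log m$ and $\log n/\log T\to\infty$. For every fixed $\delta$, Lemma \ref{numbers} then gives
$$\mu\ge(1-4\delta-o(1))\frac{\log m}{\log n}.$$
Since $\delta$ can be taken arbitrarily small, (\ref{lower}) completes the proof. $\hfill\blacksquare$

\section{Concluding remarks and open problems}

For $m=\lfloor n^a\rfloor$ with $0<a<1/2$ fixed, (\ref{lower}), (\ref{mu}) and Theorem \ref{upper}(ii) give
$$(1+\gamma a-o(1))n\le\Rw(Q_m,Q_n)\le\Big(\frac{1-a}{1-2a}+o(1)\Big)n.$$
We have not determined the leading constant in this range. The upper bound grows without limit as $a$ approaches $1/2$, and at $m=\lfloor\sqrt n\rfloor$ Theorem \ref{upper}(i) gives only $O(n\log n)$. It would be interesting to decide whether $\Rw(Q_m,Q_n)=O(n+m^2)$ always holds.

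At the other end of the range, our coloring uses $m/\log n$ rounds rather than $m$. This is why Theorem \ref{main}(ii) does not cover $m=(\log n)^{O(1)}$. We expect its formula to remain true for all $m\ge(1+\varepsilon)\log n$ with $m=n^{o(1)}$.

Our lower bound also holds for $R(Q_m,Q_n)$, but the upper bound does not carry over. The red lattice in Lemma \ref{chain} is induced, whereas the blue copy in Claim \ref{general} may have many additional comparabilities. So we obtain no new upper bound on $R(Q_m,Q_n)$, and Theorem \ref{upper} does not improve the known bounds on the diagonal.

\section*{Appendix A}

\noindent{\bf Proof of Lemma \ref{chain}.} Put $Y_t=\{v_1,\ldots,v_t\}$. We define $\sigma(S)$ and $\tau(S)$ for $S\subseteq X$ by induction on $|S|$. Let $\sigma(\emptyset)=0$, and for $S\ne\emptyset$ let $\sigma(S)$ be the maximum of $\tau(S')$ over all $S'\subsetneq S$. Let $\tau(S)$ be the least $t$ with $\sigma(S)\le t\le y$ for which $S\cup Y_t$ is red, and let $\tau(S)=y+1$ if there is no such $t$.

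The function $\tau$ is non-decreasing. If $\tau(X)\le y$, then $S\mapsto S\cup Y_{\tau(S)}$ is an embedding of $Q_n$ with red image. Hence $\tau(X)=y+1$.

We show by induction that every $S$ has subsets $X_0\subseteq\cdots\subseteq X_{\tau(S)-1}$ such that each $X_t\cup Y_t$ is blue. Start with the sequence of a proper subset $S'$ with $\tau(S')=\sigma(S)$, or with the empty sequence if $S=\emptyset$. Then put $X_t=S$ for $\sigma(S)\le t<\tau(S)$. The case $S=X$ is the lemma. $\hfill\blacksquare$

\bigskip
\noindent{\bf Proof of Lemma \ref{few}.} The initial segments of lengths $s,2s,\ldots,\lfloor\ell/s\rfloor s$ can be chosen in at most $2^{s\lfloor\ell/s\rfloor}\le2^\ell$ ways. They cut $V$ into pieces of size at most $s$, and these pieces can be ordered in at most $s^\ell$ ways in total. $\hfill\blacksquare$

\bigskip
\noindent{\bf Proof of Lemma \ref{straight}.} Consider the pairs $S_0\subseteq S_1\subseteq[n]$ that satisfy
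\begin{equation}\label{excess}
|f(S_1)\setminus f(S_0)|\le y-n+2|S_1\setminus S_0|.
\end{equation}
The pair $(\emptyset,[n])$ is one of them. Choose such a pair with $I=S_1\setminus S_0$ as small as possible, and put $d=|I|$ and $W=f(S_1)\setminus f(S_0)$.

For $x\in I$, both $f(S_0\cup\{x\})\setminus f(S_0)$ and $f(S_1)\setminus f(S_1\setminus\{x\})$ are non-empty subsets of $W$. If one of them had two elements, then $(S_0\cup\{x\},S_1)$ or $(S_0,S_1\setminus\{x\})$ would satisfy (\ref{excess}), contrary to the choice of $I$. So they consist of single elements $a(x)$ and $b(x)$, respectively. Since $f$ is injective, so are the maps $a,b:I\to W$. For $S_0\subseteq S\subseteq S_1$ and $x\in I$, monotonicity gives
\begin{equation}\label{ab}
x\in S\ \Longrightarrow\ a(x)\in f(S),\qquad\qquad x\notin S\ \Longrightarrow\ b(x)\notin f(S).
\end{equation}
Taking $S=S_0\cup\{x'\}$ shows that $a(x')\ne b(x)$ whenever $x'\ne x$.

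Let $I_1=\{x\in I:a(x)=b(x)\}$. Then $a(I)$ and $b(I\setminus I_1)$ are disjoint subsets of $W$, so
$$2d-|I_1|\le|W|\le y-n+2d.$$
Thus $|I_1|\ge n-y$. Choose $I_0\subseteq I_1$ with $|I_0|=n-y$, and put $X=a(I_0)=b(I_0)$ and $B=f(S_0)$. By (\ref{ab}), $f(S_0\cup S)\cap X=a(S)$ for every $S\subseteq I_0$. Define
$$g(a(S))=f(S_0\cup S)\setminus(B\cup X).$$
This map preserves inclusion, and $B\cup a(S)\cup g(a(S))=f(S_0\cup S)$.

Finally, $g(X)\subseteq W$ is disjoint from $b(I_0)=X$ by definition, and from $b(I\setminus I_0)$ by (\ref{ab}). Hence $|g(X)|\le|W|-d\le y-n+d\le y$. $\hfill\blacksquare$

\bigskip
\noindent{\bf Proof of Lemma \ref{wom}.} Choose the values of $\psi$ independently and uniformly at random from $\Omega$. A set $U$ with $|U|\le(T-1)c$ has at least $\binom{uc}c\ge u^c$ supersets of size $|U|+c$ in $Z$. The probability that none of them receives a given value $\omega$ is at most
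$$\exp(-u^c/|\Omega|)<2^{-|Z|}/|\Omega|.$$
There are at most $2^{|Z|}|\Omega|$ pairs $(U,\omega)$, so with positive probability no pair fails. $\hfill\blacksquare$

\bigskip
\noindent{\bf Proof of Lemma \ref{codes}.} We use the bound $\sum_{j\le t}\binom Mj\le(eM/t)^t$ for $1\le t\le M$.

(i) Each subset of $Y$ is within Hamming distance $2L$ of at most $(ey/L)^{2L}\le(3T)^{2L}$ subsets, itself included. So the values of $\chi$ can be chosen greedily.

(ii) We use only sets of size $\lfloor r/2\rfloor$, of which there are at least $2^r/(r+1)$. For two such sets we have $|C\setminus C'|=|C'\setminus C|$. Hence, for a given $C$, at most $(eN/4y)^{8y}\le(eN/y)^{8y}$ of them satisfy $|C\setminus C'|\le4y$. A maximal family with the required property therefore has at least
$$\frac{2^r}{(r+1)(eN/y)^{8y}}\ge(eN/y)^{2y}$$
members. $\hfill\blacksquare$

\bigskip
\noindent{\bf Proof of Lemma \ref{numbers}.} We have $T\to\infty$ and $T\le\sqrt n$. In particular $\log u=(1+o(1))\log T$, and
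$$c\le\frac{\log n+2\log\log n+\log T}{\log u}+1\le(1+o(1))\frac{\log n}{\log T}+2.$$
This is the stated bound on $c+3$, and it shows that $c\le\log n$ for large $n$. Consequently $\mu n/T=\Omega(\sqrt n/\log n)$. So $L\to\infty$ and $y=(1-o(1))\mu n$.

(i) Since $TL\le\gamma n$, we have $L<n\le2^k$ and $y\le\gamma n$. The inequalities $2\le L\le y$ hold because $T$ and $L$ tend to infinity.

(ii) For large $n$ we have $u\le2\delta T$. Therefore
$$(T+u)(c+3)L\le(1+2\delta)(c+3)\mu n\le(1+2\delta)(1-4\delta)n\le(1-2\delta)n.$$

(iii) Using $N\le2n$, $u\le T$ and $c\le\log n$, we get
$$N\big((T+u)c+\log N\big)\le8nT\log n\le nT\log^2n\le u^c.$$
For the second inequality, note that $3L(T+u)+\log q\le12TL$. Put $\theta=\delta^3T/9$. For large $n$ we have $\theta\ge2$ and $\theta^2\ge24T$, so
$$u^{3L}/q\ge\theta^L\ge\theta^22^{L-2}\ge\theta^2L/2\ge12TL.$$

(iv) The function $x\log(2en/x)$ is increasing on $(0,2n]$. As $y\le\gamma n$ and $N\le2n$,
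$$10y\log(eN/y)\le10\gamma n\log(2e/\gamma)\le\delta n/2\le r-\log(r+1)$$
for large $n$. $\hfill\blacksquare$

\end{document}
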